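\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Vir}{\operatorname{Vir}}

\begin{document}

\title{A short proof of the irreducibility criterion for tensor product
modules over the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V'_{\alpha,\beta}$ be an irreducible module from the intermediate series
over the Virasoro algebra, and let $L(c,h)$ be an irreducible highest weight
module with highest weight vector $v$. By a theorem of Zhang, extended to all
parameters by Radobolja and by Chen, Guo and Zhao,
$V'_{\alpha,\beta}\otimes L(c,h)$ is irreducible exactly when each vector
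$v_m\otimes v$ generates it. We prove the full theorem by one application of a
quadratic operator with coefficients $1,-3,3,-1$. The argument is the same for
all $\alpha,\beta,c,h$. We also derive from it the known test for
irreducibility by integral roots of polynomials.\medskip

\textbf{Keywords}: Virasoro algebra, highest weight module, intermediate
series, tensor product, differentiator

\textbf{AMS classification}: 17B10, 17B65, 17B68
\end{abstract}

\section{Introduction}

Mathieu \cite{Mathieu} proved that the highest weight modules, the lowest
weight modules and the intermediate series account for all irreducible weight
modules over the Virasoro algebra whose weight spaces are finite-dimensional.
The first irreducible modules with infinite-dimensional weight spaces were
found by H.~Zhang \cite{Zhang} among the tensor products
$V'_{\alpha,\beta}\otimes L(c,h)$.

To decide which of these products are irreducible, one first shows that it is
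enough to test the vectors $v_m\otimes v$. Zhang did this for
$\alpha\notin\beta\mathbb{Z}+\mathbb{Z}$. Radobolja
\cite[Theorem 3.2]{Radobolja} removed the restriction, and thereby reached the
modules that arise from intertwining operators. His proof lowers the level of a
vector in a submodule by means of five operators. Several cases are needed to
make sure that the result is nonzero.

In this paper we prove Radobolja's theorem (Theorem \ref{main}) with a single
operator. On a vector of level $n>0$ it acts as $L_l\otimes L_k$, where $k>0$
is arbitrary and $l$ is any integer greater than $4n$. It is then immediate
that we can lower the level and keep the vector nonzero. The proof is in
Section \ref{irr} and uses only the definitions and two elementary facts from
Section \ref{pre}. In Section \ref{sub}, which is not needed for that proof, we
deduce the polynomial test of \cite{CGZ} and \cite{Radobolja}.

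The operator itself is known. It is a third order \emph{differentiator} in the
sense of Billig and Futorny, and it is known to annihilate the intermediate
series \cite[Section 3]{BF}, \cite[Lemma 3]{LLZ}. Liu, Lu and Zhao
\cite[Section 4]{LLZ} used its vanishing on $v_m\otimes v$ to distinguish their
modules from tensor products. The induction on the level comes from
\cite{Zhang} and \cite{Radobolja}. What we add is a choice of indices for which
exactly one factor of the operator acts on $L(c,h)$. This gives identity
(\ref{key}) below, which we have not seen used for this problem.

\medskip
\textbf{Remark.} The simplest earlier proof that we know is the independent one
of Chen, Guo and Zhao \cite[Lemma 5]{CGZ}. They rewrite the module by a
``shifting technique'' and take a vector with the fewest components. They apply
a combination of $L_pL_q$ and $L_{p+q}$ adapted to that vector, expand the
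resulting $2\times2$ determinants as polynomials in $p,q$, and check that these
do not vanish identically. This yields a pure tensor, and a further induction
moves its factor in $L(c,h)$ to the highest weight vector. The same
determinants occur in later work such as \cite[Lemma 4.1]{CY}. The proof below
needs no shifting, no determinant and no separate reduction to pure tensors.

\section{Preliminaries}\label{pre}

We use the conventions of \cite{Radobolja}. The Virasoro algebra $\Vir$ has a
basis consisting of $L_n$, $n\in\mathbb{Z}$, and a central element $C$, with
\[
[L_n,L_m]=(n-m)L_{n+m}+\delta_{n,-m}\frac{n^3-n}{12}C .
\]
The $L_n$ with $n<0$ span a subalgebra $\Vir_-$.

For $c,h\in\mathbb{C}$, the Verma module $V(c,h)$ is free over $U(\Vir_-)$ on a
vector $v$ with $Cv=cv$, $L_0v=hv$ and $L_kv=0$ for $k>0$. Its quotient by the
maximal proper submodule $J(c,h)$ is
\[
L(c,h)=\bigoplus_{n\geq0}L(c,h)_{h+n},\qquad L(c,h)_h=\mathbb{C}v .
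\]
Vectors in the $L_0$-eigenspace $L(c,h)_{h+n}$ are said to have \emph{level}
$n$. The operator $L_k$ lowers the level by $k$, so it kills all vectors of
level less than $k$.

For $\alpha,\beta\in\mathbb{C}$, the module $V_{\alpha,\beta}$ has a basis
$v_m$, $m\in\mathbb{Z}$, on which $C$ acts as zero and
\begin{equation}\label{act}
L_lv_m=-(m+\alpha+\beta+l\beta)v_{m+l}.
\end{equation}
Renumbering the basis changes $\alpha$ by an integer, so we take $\alpha=0$
whenever $\alpha\in\mathbb{Z}$. The irreducible modules of the intermediate
series are
\[
V'_{0,0}=V_{0,0}/\mathbb{C}v_0,\qquad
V'_{0,1}=\bigoplus_{m\neq-1}\mathbb{C}v_m,\qquad
V'_{\alpha,\beta}=V_{\alpha,\beta}\ \text{ otherwise}.
\]
They have the basis $v_m$, $m\in I$, where $I$ is $\mathbb{Z}\setminus\{0\}$,
$\mathbb{Z}\setminus\{-1\}$ and $\mathbb{Z}$, respectively. In sums we omit the
terms containing a $v_m$ with $m\notin I$.

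We need the following two facts.
\begin{description}
\item[(A)] \emph{If $y\in L(c,h)$ is a nonzero vector of level $n>0$, then
$L_ky\neq0$ for some $k>0$.} Otherwise, by the PBW theorem, $y$ would generate
the submodule $U(\Vir_-)y$, which does not contain $v$.

\item[(B)] \emph{If $m\in I$, then $L_lv_m\neq0$ in $V'_{\alpha,\beta}$ for all
large $l$.} Indeed, the coefficient in (\ref{act}) has at most one zero $l$
unless $\beta=m+\alpha=0$, and in that case $m\notin I$.
\end{description}

Throughout, $V=V'_{\alpha,\beta}\otimes L(c,h)$, with the action
$L_k(a\otimes y)=L_ka\otimes y+a\otimes L_ky$. The operator $L_0$ is
diagonalizable on $V$, and a nonzero weight vector has the form
\begin{equation}\label{x}
x=\sum_{j=0}^{n}v_{m-n+j}\otimes x_j,\qquad x_j\in L(c,h)_{h+j},\qquad
v_m\otimes x_n\neq0 .
\end{equation}
We call $n$ the \emph{level} of $x$.

\section{Irreducibility of modules $V'_{\alpha,\beta}\otimes L(c,h)$}\label{irr}

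The next theorem is due to Zhang \cite{Zhang} when
$\alpha\notin\beta\mathbb{Z}+\mathbb{Z}$, and to Radobolja \cite{Radobolja} and
Chen, Guo and Zhao \cite{CGZ} in general.

\begin{theorem}\label{main}
Let $\alpha,\beta,c,h\in\mathbb{C}$ be arbitrary. Then
$V=V'_{\alpha,\beta}\otimes L(c,h)$ is irreducible if and only if each of the
vectors $v_m\otimes v$, $m\in I$, generates $V$.
\end{theorem}

\begin{proof}
An irreducible module is generated by any nonzero vector. For the converse, it
suffices to show that every nonzero submodule $M$ contains some $v_m\otimes v$
with $m\in I$. Choose a nonzero weight vector $x\in M$ of least level $n$, and
write it as in (\ref{x}). We must show that $n=0$.

Suppose $n>0$. By (A) and (B) there are $k>0$ and $l>4n$ such that
$L_kx_n\neq0$ and $L_lv_m\neq0$. Put
\[
w=L_lL_k-3L_{l-n}L_{k+n}+3L_{l-2n}L_{k+2n}-L_{l-3n}L_{k+3n}.
\]
By (\ref{act}), in $V_{\alpha,\beta}$ we have
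$L_{l-s}L_{k+s}v_i=f_i(s)v_{i+k+l}$, where $f_i$ is a polynomial of degree at
most two. Its third difference $f_i(0)-3f_i(n)+3f_i(2n)-f_i(3n)$ is zero. Hence
$w$ annihilates $V_{\alpha,\beta}$, and also its subquotient
$V'_{\alpha,\beta}$.

Apart from $L_k$ in the first term, every factor occurring in $w$ has index
greater than $n$, and so kills all vectors of level at most $n$ in $L(c,h)$.
Therefore, for $a\in V'_{\alpha,\beta}$ and $0\leq j\leq n$,
\begin{equation}\label{key}
w(a\otimes x_j)=wa\otimes x_j+L_la\otimes L_kx_j=L_la\otimes L_kx_j .
\end{equation}
Thus $M$ contains the weight vector
\[
wx=\sum_{j=k}^{n}L_lv_{m-n+j}\otimes L_kx_j .
\]
Its last term $L_lv_m\otimes L_kx_n$ is nonzero, so $wx$ is nonzero and has
level $n-k<n$. This contradicts the choice of $x$.
\end{proof}

\bigskip

For $m\in I$ let $U_m=U(\Vir)(v_m\otimes v)$. The proof also gives the
following form of \cite[Corollary 3.3]{Radobolja}.

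\begin{corollary}\label{tail}
Every nonzero submodule of $V$ contains $U_m$ for all large $m$.
\end{corollary}

\begin{proof}
We have seen that it contains some $v_i\otimes v$ with $i\in I$. It then
contains $L_l(v_i\otimes v)=L_lv_i\otimes v$ for all $l>0$, and we apply (B).
\end{proof}

\section{Subquotient structure}\label{sub}

The results of this section are known; see \cite[Theorem 1(a), Remark 9]{CGZ}
and \cite[Lemma 4.1, Theorem 4.6]{Radobolja}. We derive them from Corollary
\ref{tail} by computing the quotient of $V$ by $\Vir_-V$. For $n\in I$ put
$W_n=\sum_{m>n}U_m$.

\begin{lemma}\label{quot}
Let $n\in I$. Then $v_n\otimes v\in W_n$ if and only if
$v_n\otimes v\in\Vir_-V$. If $v_n\otimes v\notin W_n$, then $(U_n+W_n)/W_n$ is
a highest weight module of highest weight $h-\alpha-\beta-n$.
\end{lemma}

\begin{proof}
The vector $v_m\otimes v$ has weight $h-\alpha-\beta-m$, and
$L_k(v_m\otimes v)=L_kv_m\otimes v$ for $k>0$. This proves the second claim.
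Together with the PBW theorem, it also gives the first of the equalities
\begin{equation}\label{gen}
W_n=\sum_{m>n}U(\Vir_-)(v_m\otimes v),\qquad
V=\sum_{m}U(\Vir_-)(v_m\otimes v).
\end{equation}
The second follows by induction on the level, since
$a\otimes L_{-k}y=L_{-k}(a\otimes y)-L_{-k}a\otimes y$. By (\ref{gen}), the
spaces $W_n$ and $\Vir_-V$ have the same component of weight
$h-\alpha-\beta-n$, namely $\sum_{m>n}U(\Vir_-)_{n-m}(v_m\otimes v)$, where the
subscript denotes the degree and $\deg L_k=k$. The first claim follows.
\end{proof}

\bigskip

Choose elements $u_i\in U(\Vir_-)_{-d_i}$ such that
$J(c,h)=\sum_iU(\Vir_-)u_iv$. For instance, the $u_iv$ may be singular vectors
generating $J(c,h)$. Let $u\mapsto u^*$ be the anti-automorphism of $U(\Vir_-)$
with $L_{-k}^*=-L_{-k}$. Define polynomials $p_i$ by
\[
u_i^*v_{n+d_i}=p_i(n)v_n\quad\text{in }V_{\alpha,\beta}.
\]
By (\ref{act}), a monomial $L_{-k_r}\cdots L_{-k_1}$ of $u_i$ contributes to
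$p_i(n)$ the product
\begin{equation}\label{prod}
\prod_{j=1}^{r}\bigl(n+k_1+\cdots+k_j+\alpha+(1-k_j)\beta\bigr).
\end{equation}
Up to conventions, $p_i(n)$ is the number $\varphi_n(u_i)$ of \cite{CGZ}. Call
$n\in I$ \emph{critical} if $p_i(n)=0$ for every $i$ with $n+d_i\in I$. When
$I=\mathbb{Z}$, the critical numbers are the common integral roots of the
$p_i$.

\begin{theorem}\label{poly}
The module $V$ is reducible if and only if a critical number exists. For each
critical $n$, it has a highest weight subquotient of highest weight
$h-\alpha-\beta-n$.
\end{theorem}

\begin{proof}
Make $V'_{\alpha,\beta}$ a right $U(\Vir_-)$-module by $a\cdot u=u^*a$. Since
$L(c,h)\cong U(\Vir_-)/\sum_iU(\Vir_-)u_i$, we have
\[
V/\Vir_-V=V'_{\alpha,\beta}\otimes_{U(\Vir_-)}L(c,h)\cong
V'_{\alpha,\beta}\Big/\sum_iu_i^*V'_{\alpha,\beta},
\]
where the class of $a\otimes v$ corresponds to the class of $a$. The class of
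$v_n$ is nonzero exactly when $n$ is critical. By Lemma \ref{quot}, a number
$n\in I$ is therefore critical if and only if $v_n\otimes v\notin W_n$.

If $n$ is critical, then $W_n$ is a nonzero proper submodule, and Lemma
\ref{quot} provides the subquotient. Suppose that no $n$ is critical. A nonzero
submodule contains $v_n\otimes v$ for all large $n$ by Corollary \ref{tail},
and hence for all $n\in I$ by downward induction. By (\ref{gen}) it equals $V$.
\end{proof}

\begin{remark}
Suppose that $J(c,h)$ is generated by one singular vector $uv$ of level $d$. It
is known that $u$ can be normalized so that $L_{-1}^d$ has coefficient $1$ (see
\cite{FF}), so its polynomial $p$ has degree $d$ by (\ref{prod}). In this
situation $V$ is reducible if and only if $p$ has an integral root. For
$I=\mathbb{Z}$ this is Theorem \ref{poly}. For the two exceptional modules both
conditions always hold: for $V'_{0,0}$ the number $-d$ is critical and
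$p(-d)=0$, while for $V'_{0,1}$ the number $-1-d$ is critical and $p(-1)=0$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BF} Y.~Billig, V.~Futorny, \emph{Classification of simple
$W_n$-modules with finite-dimensional weight spaces}, arXiv:1304.5458.

\bibitem{CGZ} H.~Chen, X.~Guo, K.~Zhao, \emph{Tensor product weight modules
over the Virasoro algebra}, J. London Math. Soc. (2) 88 (2013), 829--844;
arXiv:1301.0526.

\bibitem{CY} Q.-F.~Chen, Y.-F.~Yao, \emph{Tensor product weight modules over
the affine-Virasoro algebra}, arXiv:2407.19844.

\bibitem{FF} B.~L.~Feigin, D.~B.~Fuchs, \emph{Representations of the Virasoro
algebra}, in: Representation of Lie Groups and Related Topics, Gordon and
Breach, New York, 1990, 465--554.

\bibitem{LLZ} G.~Liu, R.~Lu, K.~Zhao, \emph{A class of simple weight Virasoro
modules}, J. Algebra 424 (2015), 506--521; arXiv:1211.0998.

\bibitem{Mathieu} O.~Mathieu, \emph{Classification of Harish-Chandra modules
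over the Virasoro Lie algebra}, Invent. Math. 107 (1992), 225--234.

\bibitem{Radobolja} G.~Radobolja, \emph{Application of vertex algebras to the
structure theory of certain representations over the Virasoro algebra}, Algebr.
Represent. Theory 17 (2014), 1013--1034.

\bibitem{Zhang} H.~Zhang, \emph{A class of representations over the Virasoro
algebra}, J. Algebra 190 (1997), 1--10.

\end{thebibliography}

\medskip
\noindent Numbered statements are cited from the arXiv versions.

\end{document}
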